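# Polymorphism in Measurable Cones

Claude

*Autonomous unpublished manuscript*

### A Parametric Model for Probabilistic Programming with Impredicative and Recursive Types

**Abstract.** Ehrhard, Pagani and Tasson showed that cones and stable, measurable functions form a cartesian closed category which is an adequate model of a simply typed probabilistic PCF. We extend both results to impredicative polymorphism and recursive types. Function types denote the full cones of stable, measurable functions. A universal type denotes the cone of all uniform families indexed by the integrable cones of an arbitrarily large universe. We prove in ZFC that its cardinality has a bound independent of the universe. Hence Reynolds' construction, which fails for sets, can be carried out for cones with a Kripke notion of uniformity. The model is relationally parametric, solves all recursive type equations, and is adequate for a language with continuous sampling and full recursion.

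## 1 Introduction

Reynolds [1983] proposed to interpret a type as a set, an arrow as a full function space, and a polymorphic program as a family of elements, indexed by all sets, which preserves relations. The difficulty is size: these families must form a set again, since a type variable can be instantiated by a universal type. Reynolds [1984] then proved that no such model exists.

The same question arises in probabilistic programming. Ehrhard, Pagani and Tasson [2018] built a cartesian closed category of measurable cones and proved it adequate for PPCF, a call-by-name PCF with real numbers and sampling. Ehrhard and Geoffroy [2025] singled out the *integrable* cones, which support sampling with results of any type, and left recursive types to future work. The ω-quasi-Borel spaces of Vákár, Kammar and Staton [2019] are adequate for recursive types. None of these works interprets impredicative polymorphism.

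We show that cones do, with no change to their function spaces. Call $\mathrm{PPCF}_{\forall\mu}$ the extension of PPCF with universal and recursive types. Fix any ordinal $\zeta>0$ which is a limit of limit ordinals, for instance $\omega^2$. Let $\mathcal U$ be the set of **all** integrable cones in the level $V_\zeta$ of the cumulative hierarchy. If $\zeta$ is inaccessible, these are all the integrable cones of a model of ZFC, but we need no large cardinal.

**Main Theorem.** *There is an interpretation of $\mathrm{PPCF}_{\forall\mu}$, extending that of PPCF by Ehrhard, Pagani and Tasson, in which type variables range over $\mathcal U$ and the following hold.*

1. *$A\to B$ denotes the cone of all stable, measurable functions, and $\forall X.A$ the cone of all bounded uniform families indexed by $\mathcal U$. If the free variables of a type denote cones of cardinality at most $\kappa$, with $\kappa\ge 2^{\aleph_0}$, then the type denotes a cone of cardinality at most $\beth_{\omega+1}(\kappa)$. Up to isomorphism, this cone is in $\mathcal U$.*
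2. *The identity extension and abstraction properties hold, and $\mu X.A$ is linearly isomorphic to its unfolding, whatever the polarity of $X$ in $A$.*
3. *The denotation of every closed program of ground type is its operational distribution.*

The main step is the bound in (1). Its proof uses the fact that a stable function of one real variable is a power series. We multiply by $\varepsilon$ every call between a polymorphic value and its arguments. The first $n$ coefficients of the result then depend only on a tree of depth $n$ describing the arguments. This tree does not mention the cones at which the value was instantiated, so the number of trees is bounded. Setting $\varepsilon=1$ recovers the original result.

*Contents.* Section 2 recalls integrable cones and Section 3 gives the language. Sections 4 and 5 define uniformity. Section 6 proves the cardinality bound (Theorem 6.4). Section 7 gives abstraction (Theorem 7.2) and recursive types (Theorem 7.4). Section 8 proves adequacy (Theorem 8.3), and Section 9 discusses earlier work. Two proofs are in Appendix A.

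*Notations.* We write $\mathbb R^+$ for the non-negative reals, $\delta_r$ for a Dirac measure and $\lambda_{[0,1]}$ for the uniform distribution. Measurable subsets of $\mathbb R^d$ are Borel. We set $\beth_0(\kappa)=\kappa$ and $\beth_{\alpha+1}(\kappa)=2^{\beth_\alpha(\kappa)}$, with suprema at limits, and $\beth_\alpha=\beth_\alpha(\aleph_0)$.

## 2 Compendium of integrable cones

A measurable cone $P$ is a cancellative normed $\mathbb R^+$-semimodule whose unit ball $\mathcal BP$ has lubs of increasing sequences for the order $x\le x+y$. It carries measurability tests, which determine a class of bounded maps $\mathbb R^d\to P$ called *paths*. In an *integrable* cone, the tests of arity $0$ separate points and determine the norm. Moreover, each path $\gamma$ has an integral against each finite measure $\mu$, characterized by $l(\int\gamma\,d\mu)=\int l\circ\gamma\,d\mu$ for all such tests $l$. From now on, *cone* means integrable cone.

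A *linear map* commutes with sums, scalars, lubs of bounded increasing sequences and integrals, and preserves paths. Linear maps are bounded, and the linear functionals $P\to\mathbb R^+$ separate points.

A bounded map $\mathcal BP\to Q$ is *stable* if it is Scott-continuous and its iterated finite differences exist in $Q$ and are non-decreasing. It is *measurable* if it preserves paths. A *morphism* is a stable, measurable map $\mathcal BP\to\mathcal BQ$. We use the following results of Ehrhard and Geoffroy [2025].

- **(C1)** Cones and morphisms form a cartesian closed category. The cone $P\Rightarrow Q$ consists of all stable, measurable maps $\mathcal BP\to Q$, with the sup norm. Its sums, lubs and integrals are pointwise. Linear maps of norm at most $1$ are morphisms, and so is the least fixed point operator.
- **(C2)** Every set-indexed family of cones has a product, both for morphisms and for linear maps of norm at most $1$. It consists of the bounded families, with the sup norm and componentwise structure.
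- **(C3)** $\mathbb R^+$ and the set $\mathsf{Meas}(\mathbb R^d)$ of finite measures are cones. For a path $\gamma:\mathbb R^d\to\mathcal BP$, the map $\mu\mapsto\int\gamma\,d\mu$ is linear of norm at most $1$.

A *subcone* of $P$ is a subset containing $0$ and closed under sums, scalars, differences that exist in $P$, lubs of bounded increasing sequences and integrals. It is a cone for the restricted norm and tests. Its order and paths are those of $P$, so a map into it is a morphism exactly when it is one into $P$. The linear maps form a subcone $P\multimap Q$ of $P\Rightarrow Q$, by monotone convergence and Fubini's theorem.

The set $\mathcal U$ is closed under $\Rightarrow$, $\multimap$ and finite products. Every cone of cardinality less than $\beth_\zeta$ is isomorphic to a member of $\mathcal U$.

## 3 The probabilistic language $\mathrm{PPCF}_{\forall\mu}$

### 3.1 Types and Terms

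Let $r$ range over $\mathbb R$ and $f$ over a fixed countable set of Borel functions $\mathbb R^m\to\mathbb R$.

$$
\begin{aligned}
A,B::={}&\mathcal R\mid X\mid A\to B\mid\forall X.A\mid\mu X.A\\
L,M,N::={}&x\mid\lambda x^A.M\mid MN\mid\mathtt YM\mid\underline r\mid\underline f(M_1,\dots,M_m)\mid\mathtt{sample}\\
&\mid\mathtt{ifz}(L,M,N)\mid\mathtt{let}(x,L,N)\mid\Lambda X.M\mid MB\mid\mathtt{fold}\,M\mid\mathtt{unfold}\,M
\end{aligned}
$$

The typing rules are those of System F with iso-recursive types, with $\mathtt YM:A$ for $M:A\to A$. Numerals, $\mathtt{sample}$, and the arguments and result of $\underline f$ have type $\mathcal R$. In $\mathtt{ifz}$ and $\mathtt{let}$, both $L$ and $x$ have type $\mathcal R$, and the result may have any type. We omit the type annotations of $\mathtt{fold}$ and $\mathtt{unfold}$.

### 3.2 Operational Semantics

The deterministic rules are

$$
\begin{gathered}
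(\lambda x.M)N\to M\{N/x\},\qquad(\Lambda X.M)B\to M\{B/X\},\qquad\mathtt{unfold}(\mathtt{fold}\,M)\to M,\\
\mathtt YM\to M(\mathtt YM),\qquad\underline f(\underline{\vec r})\to\underline{f(\vec r)},\qquad\mathtt{let}(x,\underline r,N)\to N\{\underline r/x\}.
\end{gathered}
$$

In addition, $\mathtt{ifz}(\underline r,M,N)$ reduces to $M$ if $r=0$ and to $N$ otherwise, and $\mathtt{sample}$ reduces to $\underline r$ with $r$ uniform in $[0,1]$. Reduction takes place in the contexts

$$E::=[\,]\mid EN\mid EB\mid\mathtt{unfold}\,E\mid\mathtt{ifz}(E,M,N)\mid\mathtt{let}(x,E,N)\mid\underline f(\underline{\vec r},E,\vec M).$$

A *program* is a closed term of type $\mathcal R$. It is a numeral or is uniquely a redex in an evaluation context. A program consists of one of countably many numeral-free skeletons and a tuple of reals, so programs form a countable coproduct of spaces $\mathbb R^d$. On each summand, the reduct is a Borel function of this tuple and of the sampled number. Reduction is therefore a stochastic kernel $\mathrm{Red}$, in which we make numerals absorbing.

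For Borel $U$, let $\mathrm{Red}^\infty(M,U)$ be the probability that $M$ reaches a numeral in $U$. Monotone convergence gives

$$\mathrm{Red}^\infty(M,U)=\int\mathrm{Red}^\infty(M',U)\,\mathrm{Red}(M,dM').\tag{1}$$

## 4 Curves

A *curve* in $P$ is an element of $\mathbb R^+\Rightarrow P$, hence a map $[0,1]\to P$. It is a *unit curve* if its values lie in $\mathcal BP$. We regard elements of $P$ as constant curves. Morphisms act on unit curves by composition. In particular, a curve $f$ in $P\Rightarrow Q$ and a unit curve $x$ in $P$ give a curve $f(x):\varepsilon\mapsto f(\varepsilon)(x(\varepsilon))$.

**Lemma 4.1.** *Every curve $x$ in $P$ has a unique expansion $x(\varepsilon)=\sum_j\varepsilon^jx_j$ on $[0,1]$, with $x_j\in P$.*

The proof is in Appendix A.1. Linear maps act coefficientwise on these expansions. We write $x\equiv_n y$ if $x_j=y_j$ for all $j<n$. For curves $u,v$ in $\mathbb R^+$, non-negativity of the coefficients gives

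$$u\equiv_nv\iff u-v=O(\varepsilon^n)\iff\forall\varepsilon\ \ |u(\varepsilon)-v(\varepsilon)|\le\max(u(1),v(1))\,\varepsilon^n.\tag{2}$$

**Lemma 4.2.** *Morphisms preserve $\equiv_n$ on unit curves.*

*Proof.* By separation, it suffices to treat a morphism $f:P\to\mathbb R^+$. For fixed $\varepsilon$, write $x(\varepsilon)=p+\varepsilon^nq$, where $p=\sum_{j<n}\varepsilon^jx_j$ and $q=\sum_{j\ge n}\varepsilon^{j-n}x_j$. Then $p+q\le x(1)$. So $\theta\mapsto f(p+\theta q)$ is a unit curve, and is therefore convex. It follows that $0\le f(x(\varepsilon))-f(p)\le\varepsilon^n$. A curve $y\equiv_nx$ has the same $p$, and (2) applies. ∎

**Definition 4.3.** A *probe* on $P$ is a bounded family $k=(k^\varepsilon)_{\varepsilon\in[0,1]}$ of linear functionals such that $\langle k,x\rangle:\varepsilon\mapsto k^\varepsilon(x(\varepsilon))$ is a curve for every curve $x$.

Each linear functional is a probe. By separation, boundedness and (2),

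$$x\equiv_ny\iff\langle k,x\rangle\equiv_n\langle k,y\rangle\text{ for every probe }k.\tag{3}$$

A unit curve $x$ in $P$ and a probe $k$ on $Q$ give a probe $x\triangleright k$ on $P\Rightarrow Q$, and on $P\multimap Q$, with $\langle x\triangleright k,f\rangle=\langle k,f(x)\rangle$.

## 5 Uniformity

### 5.1 Relations

**Definition 5.1.** A *frame* is a preordered set of *worlds*. Each world $w$ has a *level* $|w|\in\mathbb N$ and a nonempty set $S_w$ of *states*. For $v\ge w$ we require $|v|\le|w|$, and we are given a map $S_v\to S_w$, functorially in $v$ and $w$.

Data indexed by $S_w$ can be *restricted* to $v\ge w$ along this map. We leave restrictions implicit. A family of curves $(x_s)_{s\in S_v}$ in a single cone is *coherent at $v$* if its members are pairwise $\equiv_{|v|}$.

**Definition 5.2.** Let $(P_s)_{s\in S_w}$ be a family of cones. A *section* at $v\ge w$ gives a curve $x_s$ in $P_s$ for each $s\in S_v$. Unit sections and probe sections are defined likewise.

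A *relation* at $w$ on this family is a set $K$ of pairs $(v,k)$, with $v\ge w$ and $k$ a probe section at $v$, closed under restriction. A section $x$ at $v$ is *related* if $(\langle k_s,x_s\rangle)_{s\in S_u}$ is coherent at $u$ for every $(u,k)\in K$ with $u\ge v$.

Related sections remain related under restriction. The *identity relation* $\Delta_P$, on the constant family $P$, consists of the probe sections that do not depend on the state. By (3), its related sections are the coherent ones.

**Lemma 5.3.** *Related sections at $v$ are closed under sums, scalars and differences. A section $x$ at $v$ is also related in each of the following cases.*

1. *$x_s(\varepsilon)=\sup_mx^m_s(\varepsilon)$ for a pointwise increasing sequence of related sections $x^m$.*
2. *$x_s(\varepsilon)=\int y^r_s(\varepsilon)\,\mu_s(\varepsilon)(dr)$, where each $y^r$ is related, each $r\mapsto y^r_s(\varepsilon)$ is a path, and $(\mu_s)$ is a coherent family of curves of measures.*

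*Proof.* Fix $(u,k)\in K$ and $s,s'\in S_u$. We need $\langle k_s,x_s\rangle-\langle k_{s'},x_{s'}\rangle=O(\varepsilon^{|u|})$. The functionals $k_s^\varepsilon$ commute with all the operations considered. By (2), the estimates for $x^m$ and $y^r$ hold with constants bounded in $m$ and $r$. They therefore pass to limits, and to integrals against $\mu_s(\varepsilon)$. Finally, $\mu_s(\varepsilon)-\mu_{s'}(\varepsilon)$ has total variation $O(\varepsilon^{|u|})$. ∎

### 5.2 Uniform Families

Until Section 7.2, types are the *core types*

$$A,B::=\mathcal R\mid X\mid A\to B\mid A\multimap B\mid\forall X.A.$$

An *environment* $\eta$ maps type variables to $\mathcal U$. A *relational environment* $\rho$ at $w$ maps them to relations at $w$ on families of cones in $\mathcal U$. It has an underlying environment $\rho_s$ for each $s\in S_w$. We write $\Delta\eta$ for $X\mapsto\Delta_{\eta(X)}$.

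**Definition 5.4.** By induction on $A$, we define a cone $\llbracket A\rrbracket\eta$ and, in every frame, a relation $K_A^\rho$ on $(\llbracket A\rrbracket\rho_s)_s$.

- $\llbracket\mathcal R\rrbracket\eta=\mathsf{Meas}(\mathbb R)$, with the identity relation.
- $\llbracket X\rrbracket\eta=\eta(X)$, with the relation $\rho(X)$.
- $\llbracket A\to B\rrbracket\eta=\llbracket A\rrbracket\eta\Rightarrow\llbracket B\rrbracket\eta$, and similarly for $\multimap$. The relation consists of the pairs $(v,x\triangleright k)$ with $x$ a unit section at $v$ related for $K_A^\rho$, and $(v,k)\in K_B^\rho$.
- An element $t$ of $\prod_{P\in\mathcal U}\llbracket A\rrbracket\eta[P/X]$ is *uniform* if, for every frame, world $w$ and relation $L$ at $w$ on a family $(Q_s)$ in $\mathcal U$, the section $(t_{Q_s})_s$ is related for $K_A^{\Delta\eta[L/X]}$. The uniform elements form a subcone by Lemma 5.3, and this is $\llbracket\forall X.A\rrbracket\eta$. The relation $K^\rho_{\forall X.A}$ consists of the pairs $(v,(k_s\circ\pi_{Q_s})_s)$, where $L$ is any relation at $v$ on a family $(Q_s)$ in $\mathcal U$, $(v,k)\in K_A^{\rho[L/X]}$, and $\pi_Q$ is the projection.

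All these cones lie in $V_{\zeta+\omega}$. For each cone in $V_{\zeta+\omega}$ of cardinality less than $\beth_\zeta$, fix an isomorphic copy in $\mathcal U$. In the last clause we take this copy whenever it exists, and omit the isomorphism from the notation. Theorem 6.4 will show that it always exists.

Closure under restriction gives the usual clauses for related sections at $v$.

- **(→)** $f$ is related at type $A\to B$ or $A\multimap B$ iff $f(x)$ is related for every $u\ge v$ and every related unit section $x$ at $u$.
- **(∀)** $t$ is related at type $\forall X.A$ iff $(\pi_{Q_s}\circ t_s)_s$ is related for $K_A^{\rho[L/X]}$, for every $u\ge v$ and every relation $L$ at $u$ on a family $(Q_s)$ in $\mathcal U$.

Thus relatedness at $v$ depends only on the worlds above $v$ and on which sections are related for the $\rho(X)$.

**Proposition 5.5 (Identity extension).** *The sections related for $K_A^{\Delta\eta}$ are the coherent ones.*

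*Proof.* We use induction on $A$, the atomic cases being immediate.

If a section of function type is related, apply it to each constant argument. The results are coherent, so the section is coherent, since coefficients are computed pointwise. The converse follows from Lemma 4.2 applied to evaluation, after scaling.

If a section of type $\forall X.A$ is related, taking $L=\Delta_P$ shows that each of its components is coherent. Conversely, let $(t_s)$ be coherent at $v$, with common coefficients $a_j$ for $j<n=|v|$. Let $u\ge v$, let $L$ be a relation at $u$ on $(Q_s)$, and let $(u,k)\in K_A^{\Delta\eta[L/X]}$. Then

$$\langle k_s,\pi_{Q_s}\circ t_s\rangle=\sum_{j<n}\varepsilon^j\langle k_s,(a_j)_{Q_s}\rangle+O(\varepsilon^n).$$

Each $a_j$ is uniform and $|u|\le n$, so this family is coherent at $u$. ∎

**Remark 5.6 (Binary relations).** Take the frame with one world, of level $1$, and two states. Relatedness depends only on values at $\varepsilon=0$. The relations between $P$ and $Q$ obtained in this way are exactly those defined by a family of equations $l_i(x)=l'_i(y)$ between linear functionals. They include the graph of every linear map $h$, through the pairs $(l\circ h,l)$. Clauses (→) and (∀) become Reynolds' clauses for these relations, and Proposition 5.5 says that identities extend to identities.

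## 6 The size of polymorphic types

### 6.1 Stacks and Attenuation

Every core type is a sequence of quantifiers and arrows ending in an atom, its *head*. A *stack* for a type supplies, in order, a cone of $\mathcal U$ for each of these quantifiers, a unit curve for each argument, and a probe on the head. Applying a curve $a$ of that type to a stack $e$ gives a curve $a\cdot e$ in $\mathbb R^+$. An element $t$ is determined by the numbers $(t\cdot e)(1)$.

A family of stacks $(e_s)_{s\in S_v}$ is *related* under $\rho$ if one can extend $\rho$ by relations at $v$ on the cones it supplies, so that its arguments are related and its probe section belongs to the relation of the head. By Definition 5.4, a section $a$ at $w$ is related iff $(a_s\cdot e_s)_s$ is coherent for every related family of stacks at every $v\ge w$.

**Lemma 6.1.** *The following equations define morphisms $(\theta,a)\mapsto\mathrm{att}_A^\theta(a)$ from $\mathbb R^+\times\llbracket A\rrbracket\eta$ to $\llbracket A\rrbracket\eta$:*

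$$\mathrm{att}^\theta_A(a)=\theta a\ \ (A\text{ an atom}),\qquad\mathrm{att}^\theta_{A\to B}(f)=\mathrm{att}^\theta_B\circ f\circ\mathrm{att}^\theta_A,\qquad\mathrm{att}^\theta_{\forall X.A}(t)_P=\mathrm{att}_A^\theta(t_P),$$

*with $\multimap$ treated as $\to$. Each $\mathrm{att}^\theta_A$ is linear and preserves related sections, and $\mathrm{att}^1_A$ is the identity.*

*Proof.* We use induction on $A$, with (C1), (C2), (→) and (∀). At $\multimap$, linearity of the smaller maps shows that the result is linear. At $\forall$, their preservation of related sections shows that the result is uniform. ∎

For a unit curve $a$ of type $A$, put $\hat a(\varepsilon)=\mathrm{att}_A^\varepsilon(a(\varepsilon))$. For a stack $e$, let $\hat e$ be obtained by applying this operation to its arguments. By construction,

$$\hat a\cdot e=\varepsilon\,(a\cdot\hat e),\qquad(a\cdot\hat e)(1)=(a\cdot e)(1).\tag{4}$$

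### 6.2 Positions and Trees

Fix a type $A$ and an environment $\eta$. Call $\mathcal R$ and the free variables of $A$ *public*. There are two players, $0$ and $1$, and $\bar p$ denotes the opponent of $p$.

A *shape* declares finitely many type variables, typed value names and probe names, each owned by a player. A *position* gives them cones of $\mathcal U$, unit curves and probes. They are generated as follows.

- The shape $\Sigma_0$ declares one value $z:A$, owned by $0$. Its only position $h_0$ sets $z=0$.
- Suppose that $\Sigma$ declares $x:B$, owned by $p$. The shape $\Sigma+x$ adds fresh names for the components of a stack for $B$, all owned by $\bar p$. The *sort* of the new probe name is the head of $B$. A position $h+e$ of $\Sigma+x$ consists of a position $h$ of $\Sigma$ and a stack $e$ for $B$, in the environment given by $\eta$ and $h$.

A *label* for $p$ in $\Sigma$ gives the following data for each probe name $c$ of $p$:

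- if the sort of $c$ is public, a probe on the corresponding cone;
- if the sort of $c$ is owned by $\bar p$, a probe name of $\bar p$ with the same sort;
- if the sort of $c$ is owned by $p$, nothing.

A position $h$ *realizes* the label if, for each such $c$, $h(c)$ is the given probe in the first case, and is the value of the given name in the second.

**Definition 6.2.** Let $T_0(\Sigma,p)$ be the set of labels, and put

$$T_{n+1}(\Sigma,p)=T_n(\Sigma,p)\times\prod_{x\text{ a value name of }p}\big(T_n(\Sigma+x,\bar p)\to\mathbb R^{n+1}\big),$$

where the arrow denotes all set-theoretic functions. The elements of these sets are *trees*. A position $h$ *realizes* $(\alpha,(\varphi_x)_x)\in T_{n+1}(\Sigma,p)$ if it realizes $\alpha$ and, for each $x$, whenever $h+e$ realizes some $\beta\in T_n(\Sigma+x,\bar p)$, the first $n+1$ coefficients of $h(x)\cdot\hat e$ are $\varphi_x(\beta)$.

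Trees mention no cones other than the public ones.

### 6.3 A Frame of Positions

Fix a player $p$ and put $o=\bar p$. We build a frame whose states are positions. A world must record relations for the type variables of $p$, and relations themselves refer to worlds. We avoid a circle by recording only lower levels.

A *preworld* of level $m\ge1$ is a tuple $w=(m,\Sigma,S,(K_Y)_Y)$. Here $S$ is a nonempty set of positions of shape $\Sigma$, and $Y$ ranges over the type variables of $p$ in $\Sigma$. Each $K_Y$ is a set of pairs $(v,k)$, with $v$ a preworld of level less than $m$ and $k$ an $S_v$-indexed family of probes on cones of $\mathcal U$. By recursion on $m$, the preworlds form a set.

Put $w\le v$ when:

- $|v|\le|w|$ and $\Sigma_v$ extends $\Sigma_w$;
- each position in $S_v$ extends a position in $S_w$;
- for each type variable $Y$ of $p$ in $\Sigma_w$, the set $K_Y^v$ consists of the pairs of $K^w_Y$ of level less than $|v|$.

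This is a preorder. The map $S_v\to S_w$ forgets the added stacks.

We select the *worlds* by recursion on the level. Suppose that those of level less than $m$ are known; they form a frame. Let $w$ be a preworld of level $m$, and let $v\ge w$ be a world of lower level. Define $\rho_{w,v}$ on the public variables and those of $\Sigma_w$ as follows, with $u$ ranging over the worlds above $v$.

- A public variable has its identity relation.
- A variable $Y$ of $o$ has its *canonical* relation. This consists of the pairs $(u,(h(c))_{h\in S_u})$, where $c$ is a probe name of $o$ of sort $Y$ in $\Sigma_u$.
- A variable $Y$ of $p$ has the set of pairs $(u,k)\in K^w_Y$.

Then $w$ is a world if it satisfies two conditions.

- **(W1)** One tree of $T_{m-1}(\Sigma_w,o)$ is realized by all positions in $S_w$.
- **(W2)** For every world $v\ge w$ of lower level, $\rho_{w,v}$ is a relational environment on the cones given by the positions. Under it, the values of $p$ declared in $\Sigma_w$ are related at $v$, and the probes of $p$ declared in $\Sigma_w$ belong at $v$ to the relations of their sorts.

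Relatedness at $v$ involves only worlds above $v$, so (W2) keeps its meaning in the final frame. Lowering the level of a world, and truncating its sets $K_Y$, gives a world above it.

Consider a relational environment at a world $w$, defined on the public variables and some of the variables of $\Sigma_w$, on the cones given by the positions. Call it *admissible* if it is the identity on public variables, is canonical on the variables of $o$, and agrees on its domain with $\rho_{w,v}$ at every world $v\ge w$ of lower level. Admissibility is preserved by restriction.

**Lemma 6.3.** *Let $w=(m,\Sigma,S,(K_Y)_Y)$ be a world, $x:B$ a value name of $o$ in $\Sigma$, and $\rho$ an admissible environment defined on the free variables of $B$.*

- **$(\mathrm T_m)$** *If $m\ge2$ and $(e_h)_{h\in S}$ is a related family of stacks for $B$ at $w$, then one tree of $T_{m-2}(\Sigma+x,p)$ is realized by all the positions $h+e_h$.*
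- **$(\mathrm R_m)$** *The section $(\widehat{h(x)})_{h\in S}$ is related at $w$.*

*Proof.* We prove both statements by strong induction on $m$.

*Proof of $(\mathrm T_m)$.* Let $(L_Y)$ be relations on the cones supplied by the stacks $e_h$ which witness that these stacks are related.

We first find a common label. The new probe section belongs to the relation of its sort. So do the earlier probe sections of $p$, by (W2) at the lowering of $w$ to level $1$. For a public sort, this says that the probe is independent of $h$. For a sort owned by $o$, it says that the probe equals $h(c)$ for one probe name $c$ of $o$ and all $h$. This gives the label.

For $1\le n\le m-2$, we now define the functions $\varphi_y$ added at depth $n$. Fix a value name $y$ of $p$ in $\Sigma+x$ and a tree $\alpha\in T_{n-1}(\Sigma+x+y,o)$. Let $S'$ be the set of all positions $h'=h+e_h+d$, with $h\in S$, that realize $\alpha$. If $S'$ is empty, put $\varphi_y(\alpha)=0$. Otherwise it suffices to show that the first $n$ coefficients of $h'(y)\cdot\hat d$ are the same throughout $S'$, and to take them as $\varphi_y(\alpha)$.

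Let $v$ be the preworld with level $n$, shape $\Sigma+x+y$ and states $S'$, which records the $K_Y$ and the $L_Y$ truncated below level $n$. Then $v\ge w$, and $\alpha$ witnesses (W1). For the data of $p$ declared in $\Sigma$, (W2) for $v$ follows from (W2) for $w$. For the data supplied by $e_h$, it follows by restricting the hypothesis on these stacks. The stack $d$ adds no data of $p$. Hence $v$ is a world.

Define $\rho'$ at $v$ to be $\rho_{w,v}$, extended by $L_Y$ on the variables supplied by $e_h$ and by canonical relations on those supplied by $d$. It is admissible at $v$, and it extends the restriction of $\rho$. Under $\rho'$, all values of $p$ are related at $v$, and all probes of $p$ belong to the relations of their sorts. This again follows from (W2) for $w$ and the hypothesis on the $e_h$.

We claim that the stacks $\hat d$ form a related family at $v$. Their arguments are related by $(\mathrm R_n)$, since the arguments of $d$ belong to $o$. For their probe there are three cases.

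- If its sort is public, the label of $\alpha$ makes it independent of the state.
- If its sort belongs to $p$, the label of $\alpha$ identifies it with a fixed probe of $p$, which belongs to the required relation.
- If its sort belongs to $o$, it is in the canonical relation by definition.

This proves the claim. Since $y$ is related at $v$, the curves $h'(y)\cdot\hat d$ are pairwise $\equiv_n$, as required.

*Proof of $(\mathrm R_m)$.* Let $w'\ge w$ have level $m'\le m$, and let $(e_h)$ be a related family of stacks for $B$ at $w'$. By (4), we must show that the curves $h(x)\cdot\hat e_h$ are pairwise $\equiv_{m'-1}$. There is nothing to prove if $m'=1$.

Otherwise, $(\mathrm T_{m'})$ gives a tree $\beta\in T_{m'-2}(\Sigma_{w'}+x,p)$ realized by all $h+e_h$. By (W1), all $h\in S_{w'}$ realize one tree $(\alpha,\varphi)\in T_{m'-1}(\Sigma_{w'},o)$. The first $m'-1$ coefficients of every $h(x)\cdot\hat e_h$ are therefore $\varphi_x(\beta)$. ∎

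**Theorem 6.4.** *Let $\kappa\ge2^{\aleph_0}$ bound the cardinalities of the $\eta(X)$, for $X$ free in $A$. Then $\llbracket A\rrbracket\eta$ has cardinality at most $\beth_{\omega+1}(\kappa)$. Consequently, $\llbracket A\rrbracket\eta\in\mathcal U$.*

*Proof.* Write $T_n=T_n(\Sigma_0+z,1)$. We use Lemma 6.3 once for each player.

*For every stack $e$ for $A$, the position $h_0+e$ realizes a tree of $T_n$.* Take $p=1$. The preworld $(n+2,\Sigma_0,\{h_0\})$ is a world: (W2) is empty, and $h_0$ realizes the tree whose functions are all zero. Since there is one state, Proposition 5.5 shows that $e$ is related under $\Delta\eta$, with identity relations on its cones. Now apply $(\mathrm T_{n+2})$.

*If $h_0+e$ and $h_0+e'$ realize the same tree of $T_n$, then $t\cdot\hat e\equiv_{n+1}t\cdot\hat e'$ for every $t\in\llbracket A\rrbracket\eta$.* Take $p=0$. The preworld $(n+1,\Sigma_0+z,\{h_0+e,h_0+e'\})$ satisfies (W1) by assumption. It satisfies (W2) because the only datum of player $0$ is the zero curve.

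By $(\mathrm R_{n+1})$, the arguments of $\hat e$ and $\hat e'$ are related, with canonical relations on the supplied cones. Their probes are equal if the head is public, and belong to the canonical relation otherwise. So these stacks are related under $\Delta\eta$. The constant section $t$ is related by Proposition 5.5, which gives the assertion.

Each $t$ thus defines functions $T_n\to\mathbb R^{n+1}$. They send a tree realized by $h_0+e$ to the first $n+1$ coefficients of $t\cdot\hat e$, and unrealized trees to $0$. Together, these functions determine every series $t\cdot\hat e$. By Lemma 4.1 and (4), they determine every $(t\cdot e)(1)$, and hence $t$.

There are at most $2^\kappa$ probes on each public cone. By induction, every $T_n(\Sigma,p)$ has cardinality at most $\beth_{n+1}(\kappa)$. There are therefore at most $2^{\beth_\omega(\kappa)}$ elements $t$.

Finally, we can take $\kappa=\beth_\alpha$ with $\alpha<\zeta$, and then $\alpha+\omega+1<\zeta$. So the copy in Definition 5.4 always exists, and $\llbracket A\rrbracket\eta\in\mathcal U$ by induction on $A$. ∎

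## 7 The polymorphic structure

### 7.1 Abstraction

Theorem 6.4 allows any type to be the value of a type variable.

**Lemma 7.1 (Substitution).** *We have $\llbracket A\{B/X\}\rrbracket\eta=\llbracket A\rrbracket\eta[\llbracket B\rrbracket\eta/X]$ and $K^\rho_{A\{B/X\}}=K_A^{\rho[K_B^\rho/X]}$.*

*Proof.* We use induction on $A$. At a quantifier, the two uniformity conditions interpret $X$ by $K_B^{\Delta\eta}$ and by $\Delta_{\llbracket B\rrbracket\eta}$. These have the same related sections by Proposition 5.5, so the conditions agree. The other cases are immediate. ∎

A typing context $\Gamma$ denotes the product of its types, with relatedness taken componentwise. A *parametric morphism* from $\Gamma$ to $A$ is a family of morphisms $f_\eta:\llbracket\Gamma\rrbracket\eta\to\llbracket A\rrbracket\eta$ that sends related unit sections to related sections, in every frame and for every $\rho$.

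We interpret variables, abstraction and application by (C1), and the other constructs as follows, where $g\in\mathcal B\llbracket\Gamma\rrbracket\eta$.

$$
\begin{aligned}
\llbracket\Lambda X.M\rrbracket_\eta g&=(\llbracket M\rrbracket_{\eta[P/X]}g)_{P\in\mathcal U},&
\llbracket MB\rrbracket_\eta g&=(\llbracket M\rrbracket_\eta g)_{\llbracket B\rrbracket\eta},\\
\llbracket\underline r\rrbracket g&=\delta_r,&
\llbracket\mathtt{sample}\rrbracket g&=\lambda_{[0,1]},\\
\llbracket\mathtt YM\rrbracket g&=\sup_m(\llbracket M\rrbracket g)^m(0),&
\llbracket\underline f(\vec M)\rrbracket g&=f_*\big(\textstyle\bigotimes_i\llbracket M_i\rrbracket g\big),
\end{aligned}
$$

$$
\begin{aligned}
\llbracket\mathtt{let}(x,L,N)\rrbracket g&=\int\llbracket N\rrbracket(g,\delta_r)\,(\llbracket L\rrbracket g)(dr),\\
\llbracket\mathtt{ifz}(L,M,N)\rrbracket g&=(\llbracket L\rrbracket g)(\{0\})\,\llbracket M\rrbracket g+(\llbracket L\rrbracket g)(\mathbb R\setminus\{0\})\,\llbracket N\rrbracket g.
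\end{aligned}
$$

On PPCF, these are the cones and the clauses of Ehrhard, Pagani and Tasson [2018].

**Theorem 7.2 (Abstraction).** *All these constructions take parametric morphisms to parametric morphisms.*

*Proof.* For variables, abstraction and application, use (C1) and (→). For type application, use Theorem 6.4, Lemma 7.1 and (∀) with $L=K^\rho_B$.

For $\Lambda X.M$, the variable $X$ is not free in $\Gamma$. By Proposition 5.5, the constant section $g$ is related under every $\Delta\eta[L/X]$. Since $\llbracket M\rrbracket$ is parametric, the family $(\llbracket M\rrbracket_{\eta[P/X]}g)_P$ is uniform. By (C2) we obtain a morphism into the subcone of uniform families. It preserves related sections by (∀).

For $\mathtt Y$, all the iterates are related, and Lemma 5.3(1) applies. Numerals, $\mathtt{sample}$ and $\underline f$ are interpreted by fixed morphisms between cones with identity relations, so Lemma 4.2 applies.

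For $\mathtt{let}$, the map $r\mapsto(g\mapsto\llbracket N\rrbracket(g,\delta_r))$ is a path in $\llbracket\Gamma\rrbracket\eta\Rightarrow\llbracket A\rrbracket\eta$. Hence (C3) and (C1) give a morphism, which preserves related sections by Lemma 5.3(2). The case of $\mathtt{ifz}$ is the same, with the path equal to $\llbracket M\rrbracket$ at $0$ and to $\llbracket N\rrbracket$ elsewhere. ∎

We can therefore define parametric morphisms in λ-notation. The relation on $A\multimap B$ is induced by that on $A\to B$. So a parametric morphism into $A\to B$ whose values are all linear is also a parametric morphism into $A\multimap B$.

### 7.2 Recursive Types

We follow Plotkin's encoding [1993], with Freyd's reduction [1990] of mixed variance to covariance. All linear maps in this subsection have norm at most $1$.

Let $F(X,Y)$ be a core type in which $X$ occurs only negatively and $Y$ only positively. For $f:P'\multimap P$ and $g:Q\multimap Q'$, define $F(f,g):F(P,Q)\multimap F(P',Q')$ by induction on $F$:

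- it is $g$ at $Y$, and the identity at the other atoms;
- at either arrow, it is pre- and postcomposition with the maps of the domain and codomain;
- at a quantifier, it is componentwise.

This is a λ-definition, so it is parametric in $f$ and $g$. By induction, it preserves identities and composition and commutes with substitution of types.

**Lemma 7.3.** *If $Y$ occurs only positively in $G$, then $I_G=\forall Y.(G(Y)\multimap Y)\to Y$ is an initial $G$-algebra for linear maps in $\mathcal U$. Its structure map is invertible, and it and its inverse are parametric.*

*Proof.* For $a:G(P)\multimap P$, put $\mathrm{it}(a)(t)=t_P(a)$. Put $\mathrm{in}(x)=\Lambda Y.\lambda a.\,a(G(\mathrm{it}(a))x)$. These maps are linear in $t$ and $x$, and $\mathrm{it}(a)\circ\mathrm{in}=a\circ G(\mathrm{it}(a))$.

Suppose that $h:P\multimap Q$ satisfies $h\circ a=b\circ G(h)$. We work in the frame of Remark 5.6. The pair $(h,\mathrm{id}_Q)$ sends the graph of $h$ to the identity on $Q$. Since the action of $G$ is parametric, any unit $x,x'$ related at type $G$ over this graph satisfy $G(h)x=x'$. Thus $a$ and $b$ are related, and uniformity gives

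$$h\circ\mathrm{it}(a)=\mathrm{it}(b).$$

Taking $a=\mathrm{in}$ and $h=\mathrm{it}(b)$, for every $b$, gives $\mathrm{it}(\mathrm{in})=\mathrm{id}$. Taking $a=\mathrm{in}$ and any algebra map $h$ then gives $h=\mathrm{it}(b)$. So the algebra is initial. By Lambek's lemma, the inverse of $\mathrm{in}$ is $\mathrm{it}(G(\mathrm{in}))$, which is λ-definable. ∎

**Theorem 7.4.** *For every core type $A$ and variable $X$, there are a core type $D$ and mutually inverse parametric linear maps $\mathrm{fold}:A\{D/X\}\multimap D$ and $\mathrm{unfold}:D\multimap A\{D/X\}$. They commute with substitution for the other type variables.*

*Proof.* Separate the occurrences of $X$ by polarity, so that $A=F(X,X)$. Put

$$H(X)=I_{F(X,-)},\qquad G(X)=F(H(X),X),\qquad C=I_G,\qquad D=H(C).$$

The variable $X$ is negative in $H$ and positive in $G$. Lemma 7.3 gives isomorphisms $i:F(C,D)\multimap D$ and $j:F(D,C)\multimap C$. Use $\mathtt Y$ to define $u:C\multimap D$ and $v:D\multimap C$ such that

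$$u=i\circ F(u,u)\circ j^{-1},\qquad v=j\circ F(v,v)\circ i^{-1}.$$

The maps $p=v\circ u$ and $q=u\circ v$ satisfy

$$p\circ j=j\circ F(q,p),\qquad q\circ i=i\circ F(p,q).$$

The second equation and initiality give $q=\mathrm{it}(i\circ F(p,\mathrm{id}))$. On the other hand, $H(p)(t)=\Lambda Y.\lambda a.\,t_Y(a\circ F(p,\mathrm{id}))$, so $\mathrm{it}(i)\circ H(p)=q$. Since $\mathrm{it}(i)=\mathrm{id}$, we get $q=H(p)$.

The first equation now reads $p\circ j=j\circ G(p)$. Hence $p=\mathrm{id}$, and then $q=\mathrm{id}$. Take $\mathrm{fold}=i\circ F(u,\mathrm{id})$ and $\mathrm{unfold}=F(v,\mathrm{id})\circ i^{-1}$. Every step of the construction commutes with substitution. ∎

We interpret $\mu X.A$ as $D$, after expanding the recursive types inside $A$, and interpret $\mathtt{fold}$ and $\mathtt{unfold}$ by these maps. Every term of $\mathrm{PPCF}_{\forall\mu}$ now denotes a parametric morphism. This proves parts (1) and (2) of the Main Theorem.

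**Example 7.5 (Sampling values of any type).** Put $\mathsf TA=\forall X.(A\to X)\to X$ and $\mathrm{ret}(x)=\Lambda X.\lambda f.\,fx$. A morphism $f:P\to Q$ in $\mathcal U$ gives a linear map $f^\sharp:\mathsf TP\multimap Q$, defined by $f^\sharp(t)=t_Q(f)$, and $f^\sharp\circ\mathrm{ret}=f$.

For linear $h$ of norm at most $1$, uniformity at the graph of $h$ gives $h\circ f^\sharp=(h\circ f)^\sharp$. In particular, $f^\sharp\circ\mathrm{ret}^\sharp=f^\sharp$ for all $f$, so $\mathrm{ret}^\sharp=\mathrm{id}$ and $h=(h\circ\mathrm{ret})^\sharp$. Thus $\mathsf TP$ has, within $\mathcal U$, the universal property of the stable exponential of Ehrhard and Geoffroy. For $M:\mathsf TA$ and $x:A\vdash N:B$, the term $M\,B\,(\lambda x.N)$ is a call-by-value binding at an arbitrary type $A$.

## 8 Soundness and adequacy

### 8.1 Soundness

**Proposition 8.1.** *For every program $M$ and Borel set $U$,*

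$$\llbracket M\rrbracket(U)=\int\llbracket M'\rrbracket(U)\,\mathrm{Red}(M,dM').$$

*Proof.* The integrand is measurable, because on each skeleton the denotation is a morphism composed with the path $\vec r\mapsto(\delta_{r_i})_i$.

Substitution of terms and types commutes with the interpretation, by induction on terms using Lemma 7.1 and Theorem 7.4. Together with $\mathrm{unfold}\circ\mathrm{fold}=\mathrm{id}$ and the clauses of Section 7.1, this shows that deterministic steps preserve denotations.

Each constructor of evaluation contexts is linear in its hole. Since $\lambda_{[0,1]}=\int_0^1\delta_r\,dr$, we obtain $\llbracket E[\mathtt{sample}]\rrbracket=\int_0^1\llbracket E[\underline r]\rrbracket\,dr$. ∎

### 8.2 Adequacy

In this subsection types are those of Section 3, with $\mu$ unexpanded. Fix a Borel set $U$ and write ${\Downarrow}M=\mathrm{Red}^\infty(M,U)$.

For $0<\theta<1$, let $\llbracket M\rrbracket^\theta$ be the interpretation with $\mathrm{unfold}$ replaced by $\theta\cdot\mathrm{unfold}$. Equivalently, replace every subterm $\mathtt{unfold}\,N$ by $\mathtt{let}(y,c,\mathtt{unfold}\,N)$, with $y,c$ fresh, and give $c$ the value $\theta\delta_0$. For a program $M$, Scott-continuity in $c$ gives

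$$\llbracket M\rrbracket(U)=\sup_{\theta<1}\llbracket M\rrbracket^\theta(U).\tag{5}$$

Fix $\theta$. A *candidate* consists of a cone $P\in\mathcal U$, a closed type $B$, and decreasing sets $(C_n)_{n\ge0}$ of pairs $(k,E)$. Here $k$ is a linear functional on $P$ of norm at most $1$, and $E$ is a closed evaluation context from $B$ to $\mathcal R$. For $x\in\mathcal BP$ and closed $M:B$, put

$$x\prec_nM\iff k(x)\le{\Downarrow}E[M]+\theta^j\quad\text{for all }j\le n\text{ and }(k,E)\in C_j.$$

Given candidates $\xi(X)$ for the type variables, we define a candidate $C^{A,\xi}$ on the corresponding cone and closed instance of $A$. The recursion is on $n$ and then on $A$, with $C^{X,\xi}=\xi(X)$.

$$
\begin{aligned}
C_n^{\mathcal R,\xi}&=\{(k,E)\mid k(\delta_r)\le{\Downarrow}E[\underline r]+\theta^n\text{ for all }r\},\\
C_n^{A\to B,\xi}&=\{(f\mapsto k(f(x)),\,E[[\,]N])\mid x\prec^{A,\xi}_nN,\ (k,E)\in C_n^{B,\xi}\},\\
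C_n^{\forall X.A,\xi}&=\{(k\circ\pi_P,\,E[[\,]B])\mid(P,B,C)\text{ a candidate},\ (k,E)\in C_n^{A,\xi[(P,B,C)/X]}\},\\
C_{n+1}^{\mu X.A,\xi}&=\{(\theta k\circ\mathrm{unfold},\,E[\mathtt{unfold}[\,]])\mid(k,E)\in C_n^{A\{\mu X.A/X\},\xi}\}.
\end{aligned}
$$

The set $C_0^{\mu X.A,\xi}$ contains all pairs. The same induction shows that these sets decrease with $n$ and that $C^{A\{B/X\},\xi}=C^{A,\xi[C^{B,\xi}/X]}$.

**Lemma 8.2.** *Let $x_1:B_1,\dots,x_l:B_l\vdash M:A$, and suppose that $g_i\prec_n^{B_i,\xi}N_i$ for all $i$. Let $\overline M$ be obtained from $M$ by substituting the closed types of $\xi$ and the terms $N_i$. Then $\llbracket M\rrbracket^\theta g\prec_n^{A,\xi}\overline M$.*

The proof is in Appendix A.2.

**Theorem 8.3 (Adequacy).** *For every program $M$ of $\mathrm{PPCF}_{\forall\mu}$ and every Borel set $U$,*

$$\llbracket M\rrbracket(U)=\mathrm{Red}^\infty(M,U).$$

*Proof.* Iterate Proposition 8.1 and keep only the numerals. This gives ${\Downarrow}M\le\llbracket M\rrbracket(U)$.

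Conversely, the pair $(\mu\mapsto\mu(U),[\,])$ belongs to every $C_n^{\mathcal R}$. Lemma 8.2 gives $\llbracket M\rrbracket^\theta(U)\le{\Downarrow}M+\theta^n$. Let $n$ tend to infinity and apply (5). ∎

This completes the proof of the Main Theorem. By compositionality, terms with equal denotations are contextually equivalent. In particular, equations derived from parametricity hold operationally.

## 9 Related work and conclusion

The closest works are those of Ehrhard, Pagani and Tasson [2018] and Ehrhard and Geoffroy [2025], from which we take the category and the interpretation of PPCF. Geoffroy, Tasson and Walch [2026] proved that integrable cones form a Lafont category. Crubillé [2018] used Bernstein's theorem to show that stable functions on discrete cones are power series; Lemma 4.1 is a one-variable statement of that kind. Scaling calls by a probability appears in Ehrhard [2022].

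For continuous probability, adequate domain-theoretic models are given by Vákár, Kammar and Staton [2019] and by Goubault-Larrecq, Jia and Théron [2023]. Bizjak and Birkedal [2015] treat polymorphism, recursive types and discrete probability by operational logical relations. We know of no earlier parametric and adequate denotational model combining impredicative polymorphism with continuous sampling and arbitrary Borel primitives.

For deterministic languages, Coquand, Gunter and Winskel [1989] control the size of polymorphic types through continuity along embeddings. Birkedal, Møgelberg and Petersen [2007] obtain parametricity with recursion from partial equivalence relations. Dunphy and Reddy [2004] study the parametric limits of which Definition 5.4 is a variant. Here no approximation property is imposed on cones, and no realizer on morphisms.

Several ingredients of the proofs are borrowed. Kripke relations of varying arity are due to Jung and Tiuryn [1993], step-indexing to Appel and McAllester [2001], and our stratification of worlds follows Ahmed [2004]. Relations generated by tests follow Pitts [2000]. Referring to data of abstract type by names, as our labels do, comes from interactive accounts of polymorphism [Lassen and Levy 2008; Jaber and Tzevelekos 2016]. The new step is Theorem 6.4, which combines these techniques with power series to bound the cones of uniform families.

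Our notion of uniformity implies preservation of the binary relations of Remark 5.6. We have not determined whether preserving those relations alone gives a cardinality bound. Nor do we treat quantification over type operators or unbounded soft constraints.

## A Appendix

### A.1 Proofs of Section 4

*Proof of Lemma 4.1.* We use Bernstein's theorem [Widder 1941, Chapter IV]: a real function on $[0,1)$ whose forward differences of all orders, including $0$, are non-negative is the sum of a power series with non-negative coefficients. It applies to $l\circ x$ for every linear functional $l$. By Scott-continuity, the expansion also holds at $1$.

For $jh\le1$, let $D_j(h)\in P$ be the $j$-th forward difference of $x$ at $0$ with step $h$. A difference of order $j$ and step $2h$ is a sum of $2^j$ differences of order $j$ and step $h$, taken at non-negative points. These differences are non-decreasing functions of the point, so $D_j(2h)\ge2^jD_j(h)$. Hence the sequence

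$$y_m=\frac{2^{mj}}{j!}D_j(2^{-m})\qquad(m\ge j)$$

decreases. Put $x_j=y_j-\sup_m(y_j-y_m)$. Then $x_j\le y_m$ for all $m$, and $l(x_j)=\lim_ml(y_m)$ is the $j$-th coefficient of $l\circ x$.

For fixed $J$ and $N=2^m$ with $m\ge J$, Newton's formula gives

$$x(1)=\sum_{j\le N}\binom NjD_j(1/N)\ \ge\ \sum_{j\le J}\binom Nj\frac{j!}{N^j}\,x_j.$$

The scalar factors on the right increase to $1$ with $N$, so $\sum_{j\le J}x_j\le x(1)$. Thus $\sum_j\varepsilon^jx_j$ exists in $P$ for all $\varepsilon\le1$. Every $l$ takes the same value on it as on $x(\varepsilon)$. Separation gives both equality and uniqueness. ∎

### A.2 Proofs of Section 8

*Proof of Lemma 8.2.* We use induction on the typing derivation, for all $n$ and $\xi$. The hypotheses persist at smaller indices, so it suffices to test the conclusion against $C_n$. The case $n=0$ holds because all norms are at most $1$. By (1), deterministic steps preserve $\Downarrow$. We abbreviate $\llbracket N\rrbracket^\theta g$ to $d_N$.

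*Variables and applications.* Variables are given by the hypothesis. For $MN$ and a test $(k,E)$, the induction hypothesis for $N$ shows that $(f\mapsto k(f(d_N)),E[[\,]\overline N])$ is a test for $M$. Apply the hypothesis for $M$. For $MB$, argue likewise with the candidate $C^{B,\xi}$ and the substitution property. Its cone belongs to $\mathcal U$ by Theorem 6.4.

*Abstractions.* A test for $\lambda x.M$ supplies a pair $a\prec_nN$, and a test for $\Lambda X.M$ supplies a candidate. Apply the hypothesis for $M$ with this extra datum, and use one deterministic step.

*Recursive types.* A test for $\mathtt{fold}\,M$ comes from a pair $(k,E)$ of index $n-1$. Then

$$\theta k(\mathrm{unfold}(\mathrm{fold}\,d_M))=\theta k(d_M)\le\theta\,({\Downarrow}E[\overline M]+\theta^{n-1})\le{\Downarrow}E[\mathtt{unfold}(\mathtt{fold}\,\overline M)]+\theta^n.$$

For $\mathtt{unfold}\,M$ and a test $(k,E)$ of index $n$, the pair $(\theta k\circ\mathrm{unfold},E[\mathtt{unfold}[\,]])$ is a test for $M$ of index $n+1$, hence of index $n$. Apply the hypothesis for $M$.

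*Fixed points.* The set $\{a\mid a\prec_n\mathtt Y\overline M\}$ contains $0$ and is closed under lubs of increasing sequences. If $a$ belongs to it, the argument for applications gives $d_M(a)\prec_n\overline M(\mathtt Y\overline M)$. By one deterministic step, $d_M(a)$ belongs to it too. So it contains the least fixed point of $d_M$.

*Numerals and sampling.* We have $\delta_r\prec_n\underline r$ by definition. For $(k,E)\in C_n^{\mathcal R}$, equation (1) gives

$$k(\lambda_{[0,1]})=\int_0^1k(\delta_r)\,dr\le\int_0^1{\Downarrow}E[\underline r]\,dr+\theta^n={\Downarrow}E[\mathtt{sample}]+\theta^n.$$

*Let and conditionals.* For $\mathtt{let}(x,L,N)$ and a test $(k,E)$, put

$$k'(\mu)=\int k\big(\llbracket N\rrbracket^\theta(g,\delta_r)\big)\,\mu(dr).$$

This is a linear functional of norm at most $1$. The hypothesis for $N$, with $\delta_r\prec_n\underline r$, shows that $(k',E[\mathtt{let}(x,[\,],\overline N)])\in C_n^{\mathcal R}$. The hypothesis for $L$ gives the conclusion, since $k$ commutes with the integral. For $\mathtt{ifz}(L,M,N)$, use the integrand $k(d_M)$ at $r=0$ and $k(d_N)$ elsewhere.

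*Primitives.* For $\underline f(M_1,\dots,M_m)$, we show by downward induction on $i$ that, for all $r_1,\dots,r_i$,

$$f_*(\delta_{r_1}\otimes\dots\otimes\delta_{r_i}\otimes d_{M_{i+1}}\otimes\dots\otimes d_{M_m})\prec_n\underline f(\underline{r_1},\dots,\underline{r_i},\overline M_{i+1},\dots,\overline M_m).$$

The case $i=m$ is one deterministic step. To pass from $i$ to $i-1$, integrate over $r_i$ and apply the hypothesis for $M_i$, as in the case of $\mathtt{let}$. The case $i=0$ is the conclusion. ∎
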